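\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Th}[1]{Th.~\ref{#1}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}

\begin{document}

\title{Typical Twistless Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dullin, Meiss and Sterling found that a twistless torus is created near the
tripling bifurcation of an elliptic fixed point. We show that twistless tori
are present for nearly every parameter value, whether or not a tripling is
near. In a generic smooth one parameter family of symplectic maps, in any
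dimension, the fixed point is accumulated by cycles of Diophantine twistless
tori for all parameters outside a set of Hausdorff dimension zero. In dimension
four and above no parameter is needed: invariant twistless tori exist for an
open and dense set of smooth, or of real analytic, maps with an elliptic fixed
point. This follows from an explicit criterion for twistless tori near any
simple resonance of order at least five whose resonance vector has an entry
$\pm3$. All of these tori belong to the full map, and not only to a truncated
normal form.
\end{abstract}

\section{Introduction}

Much of what is known about the motion near an elliptic fixed point comes from
its Birkhoff normal form. Let $f$ be a $C^\infty$ symplectic map of a ball in
$\R^{2d}$ with $f(0)=0$. We call the origin elliptic if its $2d$ multipliers
$e^{\pm2\pi i\omega_j}$ are distinct and lie on the unit circle. In suitable
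coordinates $z_j=\sqrt{2I_j}\,e^{i\theta_j}$ the linear part of $f$ is the
rotation $R_\omega:\theta\mapsto\theta+2\pi\omega$. A resonance is a nonzero
$m\in\Z^d$ with $m\cdot\omega\in\Z$, and its order is $|m|=\sum|m_j|$. Write
$\Phi_H$ for the time $2\pi$ map of a Hamiltonian $H$. In the absence of
resonances, $f$ is conjugate to any finite order to
\begin{equation}\label{eqn:bnf}
  \Phi_h:(\theta,I)\mapsto(\theta+2\pi\nabla h(I),I),\qquad
  h(I)=\omega\cdot I+\tfrac12\langle TI,I\rangle+\dots\;.
\end{equation}
The twist matrix $T$ is defined as soon as there are no resonances of order
four or less.

An invariant torus has a twist as well. Let
\[
  \DC(\gamma,\sigma)=\{\omega\in\R^d:\ |m\cdot\omega+l|\ge\gamma|m|^{-\sigma}
  \mbox{ for all } 0\ne m\in\Z^d,\ l\in\Z\}
\]
be the sets of Diophantine vectors. Suppose that in some symplectic coordinates
$(\theta,y)\in\T^d\times\R^d$ the difference $f-\Phi_h$ is flat (vanishes to
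infinite order) on $y=0$, where $h=h(y)$ and $\nabla h(0)$ is Diophantine. Then
$y=0$ is a KAM torus, and the Taylor series of $h$ is its Birkhoff normal form.
The torus is ``twistless'' if $\det D^2h(0)=0$. It is a ``fold'' if moreover
the kernel of $D^2h(0)$ is a line, along which $\det D^2h$ has nonzero
derivative. For $d=1$ a fold is a nondegenerate extremum of the rotation
number. The orbit of a twistless torus of an iterate $f^q$ will be called a
cycle of twistless tori.

The nondegeneracy condition of the classical KAM theorem fails on these tori,
and reconnection and meandering curves are found near them
\cite{HH84,Sim98}. It is therefore natural to ask how often they occur. For
$d=1$, Moeckel explained the sign changes of the twist of a fixed point by its
singularities at resonances \cite{Moe90}. Dullin, Meiss and Sterling
\cite{DMS00} showed that the normal form of the tripling bifurcation,
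\begin{equation}\label{eqn:trip}
  \eps X+AX^2+BX^{3/2}\cos3\phi ,\qquad \eps=\omega-\tfrac13 ,
\end{equation}
creates a twistless torus at $\eps=3B^2/4A$. This gives a window of parameters
next to one resonance. They closed by asking about higher dimensions, and
Dullin and Meiss later showed that the frequency map of a four dimensional map
has folds near third order resonances \cite{DM03}. Vanishing twist has also
been found in integrable models of the saddle-center bifurcation \cite{DI05},
of focus-focus points \cite{DV04} and of the $1{:}{-q}$ resonance \cite{SD10}.
Other work assumes that the twist vanishes and studies the consequences. A
twistless torus of given frequency persists when enough parameters are
available \cite{DL00,GHL14}, and generic perturbations of an isoenergetically
degenerate Hamiltonian have meandering tori \cite{KKP26}.

We will show that no window of parameters is needed. In a generic $C^\infty$
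one parameter family, for any $d\ge1$, every neighborhood of the fixed point
contains a cycle of twistless tori, except for a set of parameters of Hausdorff
dimension zero (\Th{thm:family}). In particular this holds for almost every
parameter of a generic family of area-preserving maps.

For $d\ge2$ we obtain a result for single maps, which also holds in the
analytic category. Consider a resonance $k=(k',3)$, $k'\in\Z^{d-1}$, of order
at least five. Where $I_d$ is much smaller than the other actions, the motion
is governed by \Eq{eqn:trip}, with $B$ and $\eps$ depending on those actions.
The parameter of the twistless bifurcation has thus become a coordinate of
phase space. This leads to explicit conditions for twistless tori
(\Th{thm:res}). Since such resonances are dense, an open and dense set of maps
has invariant twistless tori (\Th{thm:dense}). The twist matrix of the fixed
point may well be positive definite.

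Three of our tools come from earlier work. The twist of \Eq{eqn:trip} was
computed in \cite{DMS00}. Perturbation near resonant and KAM circles was used
by Gelfreich and Turaev to obtain universal dynamics near generic elliptic
points \cite{GT10}, and by Asaoka to show that fast growth of the number of
periodic points is typical in families \cite{Asa17}; \Sec{sec:family} begins in
the same way. Finally we need a smooth normal form on the Diophantine set, in
the spirit of \cite{Pos82,EFK15}, that makes no assumption on the twist. The
version that we use, \Th{thm:kam}, is proved in the Appendix.

Throughout, we allow coordinate changes that multiply the symplectic form by a
constant. A symplectic map of a ball is exact, and so are its iterates. All of
the maps to which we apply \Th{thm:kam} are therefore exact.

\section{Resonant Hamiltonian flows}\label{sec:flow}

In this section $d\ge2$, $k=(k',3)\in\Z^d$ and $T$ is a symmetric matrix. We
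study the integrable Hamiltonian
\begin{equation}\label{eqn:model}
  \cH(\theta,Y)=\tfrac12\langle TY,Y\rangle+Y_d^{3/2}\cos(k\cdot\theta),
  \qquad Y_d>0 ,
\end{equation}
which will arise as a scaling limit in \Sec{sec:maps}.

Let $\kappa=k/3$, let $T'$ be the upper left $(d-1)\times(d-1)$ block of $T$,
and let $v$ consist of the first $d-1$ entries of $T\kappa$. Put
\[
  A=\tfrac12\langle T\kappa,\kappa\rangle,\qquad
  \Lambda=\langle T'^{-1}v,v\rangle .
\]
We assume that
\begin{equation}\label{eqn:cond}
  \det T'\ne0,\qquad \det T\ne0,\qquad v\ne0,\qquad \Lambda\ne4A .
\end{equation}
In the basis $e_1,\dots,e_{d-1},\kappa$ the quadratic form $T$ has the blocks
$T'$, $v$ and $2A$. Hence $\det T=(2A-\Lambda)\det T'$, and \Eq{eqn:cond} holds
for an open and dense set of matrices.

\subsection{The twist}

Write $Y=(L,0)+X\kappa$. Then $L\in\R^{d-1}$ is conserved, $X=Y_d$ is conjugate
to $\phi=\kappa\cdot\theta$, and
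\[
  \cH=\tfrac12\langle T'L,L\rangle+\eps X+AX^2+X^{3/2}\cos3\phi,
  \qquad \eps=v\cdot L .
\]
The last three terms are \Eq{eqn:trip} with $B=1$. For $\eps\ne0$ their value
on the small closed curve of action $J$ around $X=0$ is an analytic function
\[
  F(J,\eps)=\eps J+\tfrac12\tau_0J^2+\tfrac16\tau_1J^3+O(J^4),
\]
where, by \cite[Lemma 2]{DMS00},
\begin{equation}\label{eqn:tau}
  \tau_0=2A-\frac{3}{2\eps},\qquad
  \tau_1=\frac{3}{2\eps^3}(8A\eps-3).
\end{equation}
In terms of the actions, $\cH$ is therefore
$E(L,J)=\frac12\langle T'L,L\rangle+F(J,v\cdot L)$.

Near a fold of a function $E$, the set $\Sigma=\{\det D^2E=0\}$ is a
hypersurface of folds, transverse to the kernel of $D^2E$. We say that the fold
is ``curved'' if this kernel, regarded as a map from $\Sigma$ to projective
space, has nonzero derivative there.

\begin{lem}\label{lem:model}
If \Eq{eqn:cond} holds, then $E$ has curved folds with arbitrarily small
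$J>0$. They emerge from $J=0$ at
\begin{equation}\label{eqn:eps0}
  \eps_0=\frac{3\det T'}{2\det T}.
\end{equation}
\end{lem}

\begin{proof}
The Hessian of $E$ has the blocks $T'+F_{\eps\eps}vv^T$, $F_{\eps J}v$ and
$F_{JJ}$. With $\tau_0'=d\tau_0/d\eps=3/(2\eps^2)$ we have
$F_{\eps\eps}=O(J^2)$ and $F_{\eps J}=1+\tau_0'J+O(J^2)$. The first block is
invertible for small $J$, so the kernel has dimension at most one. The
determinant is $\Delta\det T'$, where
\[
  \Delta=(1+\Lambda F_{\eps\eps})F_{JJ}-\Lambda F_{\eps J}^2
        =\tau_0-\Lambda+(\tau_1-2\Lambda\tau_0')J+O(J^2).
\]
At $J=0$ this vanishes when $3/(2\eps)=2A-\Lambda$, which is \Eq{eqn:eps0}.
Since $\tau_0'\ne0$ and $v\ne0$, the zero set is a hypersurface
$v\cdot L=\eps(J)$ with $\eps(0)=\eps_0$. On it the kernel is spanned by
\[
  \xi=(-c\,T'^{-1}v,\,1),\qquad
  c=\frac{F_{\eps J}}{1+\Lambda F_{\eps\eps}}=1+\tau_0'J+O(J^2).
\]
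At $(J,\eps)=(0,\eps_0)$, \Eq{eqn:tau} gives $\tau_1=(4A+2\Lambda)\tau_0'$, and
the derivative of $\eps$ along $\xi$ is $-\Lambda$. Thus
\[
  \partial_\xi\Delta=\tau_1-3\Lambda\tau_0'=(4A-\Lambda)\tau_0'\ne0 ,
\]
which is the fold condition. Along the hypersurface $dc/dJ=\tau_0'\ne0$ at
$J=0$, so the fold is curved. Both inequalities persist for small $J>0$.
\end{proof}

Fix one of these folds, with $J$ so small that $\partial\cH/\partial X\ne0$ on
its torus. We will need action-angle variables near this torus for any function
$K(k\cdot\theta,Y)$ that is $C^\infty$ close to $\cH$. Put $\psi=k\cdot\theta$,
solve $K=\mbox{const}$ for $X$ at fixed $L$, and let $J$ be the mean of $X$
over $\psi$. With $y=(L,0)+J\kappa$, define the periodic function $S(\psi,y)$
by $3\partial_\psi S=X-J$ and $S(0,y)=0$. The generating function
$y\cdot\theta+S(k\cdot\theta,y)$ gives
\begin{equation}\label{eqn:aa}
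  Y=y+k\,\partial_\psi S,\qquad \tilde\theta=\theta+\partial_yS .
\end{equation}
The Jacobian of $\theta\mapsto\tilde\theta$ is $\partial X/\partial J>0$, so
$(\tilde\theta,y)$ are coordinates. In them $K$ becomes a function $E_K(y)$,
which tends to $E$ in $C^\infty$ as $K\to\cH$. A rotation $R_\omega$ with
$k\cdot\omega\in\Z$ keeps its form under \Eq{eqn:aa}, and so does a linear
function $c\cdot Y$ with $c\cdot k=0$.

\subsection{Diophantine points on a curved fold}

Curvature prevents the frequencies of the twistless tori from lying in a
resonant plane. The following estimate is of the type introduced by Pyartli
\cite{Pya69}.

\begin{lem}\label{lem:dioph}
Let $E$ have a curved fold at $y_*$, and let $\sigma=2d+2$. There are a cube
$Q\subset\R^{d-1}$ and a constant $C$ with the following property. Every
$\tilde E$ that is $C^4$ close to $E$ has a hypersurface of folds $y(x)$,
$x\in Q$, near $y_*$, and for all $\omega^*\in\R^d$ and $0<\gamma\le\eta\le1$,
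\[
  \mathrm{meas}\{x\in Q:\ \omega^*+\eta\nabla\tilde E(y(x))\notin
  \DC(\gamma,\sigma)\}\le C(\gamma/\eta)^{1/2}.
\]
\end{lem}

\begin{proof}
First take $\tilde E=E$, with $y(0)=y_*$, and let $u(x)=\nabla E(y(x))$.
Because the kernel is transverse to $\Sigma$, $u$ is an immersion. Because
$D^2E$ is symmetric, the unit normal of $u$ is the unit kernel vector $\xi$.
The normal has nonzero derivative at $0$, so the second fundamental form of $u$
does not vanish there. It follows that for each unit vector $n$ the function
$n\cdot u$ has a nonzero first derivative (if $n\ne\pm\xi$) or second
derivative (if $n=\pm\xi$) in some direction at $x=0$.

By compactness of the sphere there are $c>0$ and a small cube $Q$ such that,
for each $n$, one such derivative has modulus at least $c$ throughout $Q$. This
remains true for $\tilde E$ near $E$, since the implicit function theorem makes
the corresponding $u$ close in $C^2$. Integrating along lines, we find that
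$\{|n\cdot u-t|<\delta\}$ has measure at most $C\delta^{1/2}$ for all $t$ and
$\delta$.

The Diophantine inequality for a given pair $(m,l)$ therefore fails on a set of
measure at most $C(\gamma/\eta)^{1/2}|m|^{-(\sigma+1)/2}$. For each $m$ at most
$C|m|$ values of $l$ give a nonempty set. The sum over $m$ converges because
$\sigma>2d+1$.
\end{proof}

\section{Twistless tori of symplectic maps}\label{sec:maps}

We now pass from the flow to maps, still with $d\ge2$.

\subsection{Resonances with an entry three}

Let $f_\mu$ be a smooth family, with any finite number of parameters, that has
an elliptic fixed point at the origin. Put $\omega=\omega(0)$ and
$\delta(\mu)=\omega(\mu)-\omega$. Suppose that the resonances of $\omega$ are
exactly the nonzero multiples of $k=(k',3)$, where $|k'|\ge2$. Up to sign and
labeling, this covers every resonance vector of order at least five with an
entry $\pm3$.

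We use the standard resonant normal form (see e.g.\ \cite{MH92,GSV13}). For any
$N$ there are symplectic coordinates, depending smoothly on $\mu$ near $0$, in
which $f_\mu=R_\omega\circ\Phi_{H_\mu}+O(|z|^N)$. Here $H_\mu$ is a polynomial
in $z,\bar z$ that is invariant under $R_\omega$, with quadratic part
$\delta(\mu)\cdot I$. In our case
\begin{equation}\label{eqn:rnf}
  H_\mu=h_\mu(I)+\sum_{j\ge1}\mathrm{Re}\,\big(b_{j,\mu}(I)Z^j\big),\qquad
  Z=e^{ik\cdot\theta}\prod_{i=1}^dI_i^{|k_i|/2},
\end{equation}
with polynomials $h_\mu$ and $b_{j,\mu}$. The twist matrix is $T=D^2h_0(0)$,
and we call $b=b_{1,0}(0)$ the resonant coefficient. Assume that $b\ne0$ and
that $T$ satisfies \Eq{eqn:cond}.

We look for a point of the face $I_d=0$ at which the resonance is exact:
\begin{equation}\label{eqn:I0}
  I^0=(\rho u,0),\qquad \kappa\cdot\nabla h_\mu(I^0)=0 .
\end{equation}
Here $\rho$ is small, and $u$ must stay in a fixed compact subset of the open
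positive orthant of $\R^{d-1}$. The equation reads
\[
  \kappa\cdot\delta(\mu)+\rho\,v\cdot u+O(\rho|\mu|+\rho^2)=0 ,
\]
and the intermediate value theorem solves it in two cases.
\begin{itemize}
\item[(a)] Some $v_j$ has the sign opposite to $k\cdot\delta(\mu)$. Fix $u$ such
that $v\cdot u$ has that sign. There is a solution with
$\rho\asymp|k\cdot\delta(\mu)|$.
\item[(b)] The vector $v$ has entries of both signs. Fix $u_\pm$ with
$v\cdot u_\pm=\pm1$. For every small $\rho$ and all $|\mu|\le\rho^2$ there is a
solution with $u$ on the segment from $u_-$ to $u_+$.
\end{itemize}

Now magnify a neighborhood of $I^0$ by setting
\[
  I=I^0+\eta Y,\qquad \eta=B^2,\qquad
  B=|b_{1,\mu}(I^0)|\prod_{i<d}(I^0_i)^{|k_i|/2}.
\]
We have $\eta\asymp\rho^{|k'|}$, so $\eta/\rho\to0$. Thus for bounded $Y$ the
first $d-1$ actions change only by a factor that tends to one. After a shift of
$\theta_d$, the term $j=1$ of \Eq{eqn:rnf} becomes
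$\eta^2(Y_d^{3/2}\cos k\cdot\theta+o(1))$, while the terms with $j\ge2$ are
$O(\eta^4)$. Up to a constant, the Hamiltonian in the variables $(\theta,Y)$ is
\[
  H_\mu/\eta=\nabla h_\mu(I^0)\cdot Y+\eta K(k\cdot\theta,Y),
\]
where $K\to\cH$ as $\rho,\mu\to0$, in $C^\infty$ on compact subsets of
$\{Y_d>0\}$.

Apply the transformation \Eq{eqn:aa}. By \Eq{eqn:I0} it preserves the linear
term, and it also preserves $R_\omega$. The truncated map
$R_\omega\circ\Phi_{H_\mu}$ becomes $\Phi_h$ with
\[
  h(y)=\omega^*\cdot y+\eta E_K(y),\qquad \omega^*=\omega+\nabla h_\mu(I^0).
\]
This holds on a fixed box around the curved fold of $E$, and there $h$ is
bounded in every $C^j$ norm as $\rho,\mu\to0$.

Take $\sigma=2d+2$ and $\gamma=\eta^2$ in \Th{thm:kam}, and let $\ell$ be the
integer that it provides. On our domain $|z|\asymp\rho^{1/2}$, and the
derivatives of the coordinate changes are bounded by powers of $1/\eta$. The
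$C^\ell$ distance from $f_\mu$ to $\Phi_h$ is therefore $O(\rho^{N/2-c})$,
where $c$ depends only on $\ell$ and $k$. If $N$ was chosen large enough at the
outset, this is less than $\gamma^\ell/2$.

So \Th{thm:kam} applies to $f_\mu$, and to every symplectic map close enough to
it. It gives $h_\infty=\omega^*\cdot y+\eta\tilde E$ with
$\|\tilde E-E_K\|_{C^4}\le\eta$. By Lemma~\ref{lem:dioph}, the vector
$\nabla h_\infty$ lies in $\DC(\gamma,\sigma)$ at all points of a fold
hypersurface of $h_\infty$, except for a set of measure $O(\eta^{1/2})$. Each
of these points gives a KAM torus which is a fold. We have proved the
following.

\begin{teo}\label{thm:res}
Let $d\ge2$, and let $f_\mu$ be a smooth family of symplectic maps with an
elliptic fixed point at the origin. Suppose that the resonances at $\mu=0$ are
the nonzero multiples of $k=(k',3)$ with $|k'|\ge2$, that the resonant
coefficient $b$ is nonzero, and that the twist matrix satisfies \Eq{eqn:cond}.
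\begin{itemize}
\item[(a)] For every sufficiently small $\mu$ such that
$v_j\,k\cdot\delta(\mu)<0$ for some $j$, the map $f_\mu$ has invariant
twistless tori within distance $O(|k\cdot\delta(\mu)|^{1/2})$ of the origin.
\item[(b)] If $v$ has entries of both signs, then $f_\mu$ has invariant
twistless tori for every sufficiently small $\mu$, and those of $f_0$
accumulate on the origin.
\end{itemize}
The tori are folds, and they are parametrized by a set of positive
$(d-1)$-dimensional measure. Every symplectic map sufficiently $C^\infty$ close
to $f_\mu$ has such a family of tori nearby.
\end{teo}

In the unscaled variables, \Eq{eqn:eps0} places the bifurcation at the detuning
$3B^2\det T'/(2\det T)$. If we formally put $d=1$, $\det T'=1$ and $T=2A$, this
is the value $3B^2/4A$ of \cite{DMS00}. There is one important difference. For
$d=1$ the coefficient $B$ is fixed, so the bifurcation takes place at a finite
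distance from the resonance, where neglected terms can matter. For $d\ge2$ we
have $B\asymp\rho^{|k'|/2}$, and the phenomenon is local.

\subsection{Maps without parameters}

Let $\cM^\infty$ be the space of $C^\infty$ symplectic maps from the closed
unit ball to $\R^{2d}$ for which the origin is an elliptic fixed point. Let
$\cM^\omega$ be the corresponding space of real maps that are holomorphic on
the open complex unit ball, with the topology of locally uniform convergence.
Each is an open subset of a complete metric space, and hence a Baire space.

\begin{teo}\label{thm:dense}
Let $d\ge2$ and $0<r<1$. In both $\cM^\infty$ and $\cM^\omega$ there is an open
and dense set of maps that have a family of invariant twistless tori, as in
\Th{thm:res}, in the ball $|z|<r$. For a residual set of maps such tori
accumulate on the fixed point.
\end{teo}

\begin{proof}
We perturb a given $f$ by replacing it with $g\circ f$, where $g$ is a
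polynomial symplectic map near the identity. This is allowed in both spaces.

Let $k=(q,0,\dots,0,3)$, with $q$ large and prime to $3$. The planes
$k\cdot\omega\in\Z$ pass within $O(1/q)$ of every point. Since $k$ is
primitive, almost every point of such a plane has no resonances other than the
multiples of $k$. A small rotation $g$ moves $\omega$ to one of these points.

Next, any real homogeneous polynomial $P$ of degree $n\ge3$ is a linear
combination of $n$th powers of linear forms. The flow of such a power is a
polynomial shear. A product of these shears gives a polynomial symplectic map
$g_t$ that agrees with $\Phi_{tP}$ up to $O(|z|^n)$ and tends to the identity
as $t\to0$. Composition with $g_t$ adds the resonant part of $tP$ to the terms
of degree $n$ in \Eq{eqn:rnf}, and does not affect those of lower degree. With
$n=4$ we can add any small symmetric matrix to $T$, and so achieve
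\Eq{eqn:cond}. With $n=|k|\ge5$ we can then make $b\ne0$.

Finally, embed the resulting map in the family $f_\mu=R_{\mu e_d}\circ f$, for
which $k\cdot\delta(\mu)=3\mu$. For small $\mu$ of the proper sign,
\Th{thm:res}(a) shows that all maps near $f_\mu$ have the required tori. This
proves the first claim. The second follows by intersecting over $r=1/2,1/3,\dots$.
\end{proof}

\section{One parameter families}\label{sec:family}

For $d=1$ a fold is an isolated point, and its rotation number need not be
Diophantine. A parameter must therefore take the place of the coordinate $x$ in
Lemma~\ref{lem:dioph}. We treat all $d\ge1$ together. Primes now denote the
last $d-1$ components of a vector, and these are absent when $d=1$.

Let $\cF$ be the Baire space of families $f_\mu\in\cM^\infty$, $\mu\in[0,1]$,
that are $C^\infty$ in $(z,\mu)$, with the $C^\infty$ topology. Call
$\mu\in(0,1)$ ``good'' if $\omega(\mu)$ has no resonances and
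$\det T(\mu)\ne0$.

\begin{lem}\label{lem:good}
For a residual set of families, all but countably many parameters are good.
\end{lem}

\begin{proof}
Let $I$ be the actions of the linear part of $f_\mu$. Composition with the time
$2\pi$ map of $c\cdot I$ adds the constant vector $c$ to $\omega(\mu)$. By
Sard's theorem, for each $m\ne0$ it is an open and dense condition that all
integers be regular values of $m\cdot\omega(\mu)$. Generically, then, only
countably many parameters are resonant.

Now fix a closed interval with rational endpoints, and consider the open set of
families that have no resonance of order four or less on it. Composition with
the time $2\pi$ map of $\frac12\langle CI,I\rangle$ adds the constant symmetric
matrix $C$ to $T(\mu)$. For almost every $C$ the curve $T(\mu)+C$ is transverse
to the strata of singular matrices, and then its determinant has only simple
zeros. So in this open set it is an open and dense condition that $\det T$ have
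only simple zeros on the interval. There are countably many intervals, and the
lemma follows.
\end{proof}

\subsection{A twistless island}

For a closed interval $\Pi\subset(0,1)$ and $r>0$, let $\mathcal{Z}(f,\Pi,r)$
be the set of $\mu\in\Pi$ for which $f_\mu$ has no cycle of fold tori in
$|z|<r$. For $0<\alpha\le1$, consider the families for which this set can be
covered by countably many intervals whose lengths $\lambda_i$ satisfy
$\sum\lambda_i^\alpha<\alpha$. Let $\cU(\Pi,r,\alpha)$ be the interior of this
set of families.

\begin{lem}\label{lem:island}
Let $\mu_0$ be good for $f\in\cF$, and let $r>0$. There is an interval
$\Pi\ni\mu_0$ with rational endpoints such that $f$ lies in the closure of
$\cU(\Pi,r,\alpha)$ for every $\alpha$.
\end{lem}

\begin{proof}
We find a KAM torus, replace its neighborhood by an integrable one, and open a
resonant island there that has a fold. Then we estimate the parameters for
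which the fold fails to be Diophantine.

\emph{The KAM torus.} For $\mu$ near $\mu_0$, put $f_\mu$ in Birkhoff normal
form to high order. Set $I=\rho y$, with $y$ in a fixed box in the positive
orthant. The truncated map has the Hamiltonian
$\omega(\mu)\cdot y+\frac12\rho\langle T(\mu)y,y\rangle+O(\rho^2)$, and the
remainder is of as high an order in $\rho$ as we wish. For small $\rho$,
\Th{thm:kam} applies with $\sigma=d+1$ and $\gamma=\rho^2$, and the whole
domain lies well inside $|z|<r$.

We have $D_y^2h_\infty=\rho(T(\mu)+O(\rho))$. At $\mu_0$ the image of
$\nabla_yh_\infty$ thus contains a ball of radius comparable to $\rho$. The
complement of $\DC(\gamma,\sigma)$ occupies a fraction $O(\gamma/\rho)$ of this
ball, so the ball contains some $\omega_*\in\DC(\gamma,\sigma)$. By the
implicit function theorem, $\nabla_yh_\infty=\omega_*$ along a smooth curve
$y(\mu)$. Translate this curve to $y=0$ and write $h$ for $h_\infty$. For $\mu$
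in an interval $\Pi_1$ around $\mu_0$ we then have
\[
  f_\mu-\Phi_h\mbox{ flat on }y=0,\qquad
  \nabla_yh(0,\mu)=\omega_*,\qquad \det D_y^2h(0,\mu)\ne0 .
\]
The quadratic form $D^2_yh(0,\mu_0)$ is nonzero on one of the primitive vectors
$e_i$ or $e_i+e_j$. After a unimodular change of the angles, and after
shrinking $\Pi_1$, we may therefore assume that
$\partial_{y_1}^2h(0,\mu)\ne0$. The vector $\omega_*$ is still Diophantine with
exponent $d+1$. Fix $\Pi\ni\mu_0$ in the interior of $\Pi_1$, and a cutoff
function $\beta(\mu)$ that is supported in $\Pi_1$ and equals one near $\Pi$.
These choices do not depend on $\alpha$.

\emph{The integrable neighborhood.} The map $\Phi_h^{-1}\circ f_\mu$ has a
generating function that is flat on $y=0$. Multiply it by
$1-\beta(\mu)\beta_1(y/\delta)$, where $\beta_1$ is a cutoff equal to one on
the unit ball. By flatness, the resulting change of the family tends to zero in
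$C^\infty$ as $\delta\to0$. So we may suppose that $f_\mu=\Phi_h$ for
$|y|\le\delta$ and $\mu$ near $\Pi$. From now on $\mu$ is restricted to this
neighborhood of $\Pi$.

Choose a rational number $p/q$ so close to the first component of $\omega_*$
that $\nabla_yh=(p/q,\omega_*')$ along a curve $y^0(\mu)$ in $|y|<\delta/2$.
Translate this curve to $y=0$. Near it we have
$f_\mu=R_{(p/q)e_1}\circ\Phi_G$, where, up to a function of $\mu$,
\[
  G=h-\frac pq\,y_1
   =\omega_*'\cdot y'+\tfrac12\langle M(\mu)y,y\rangle+O(|y|^3),
  \qquad M_{11}\ne0,\quad\det M\ne0 .
\]

\emph{The island.} We need a potential well whose frequency has a nondegenerate
extremum. For $\frac12P^2+\frac12x^2-tx^4+x^6$, averaging gives the energy as a
function of the action,
\[
  F_0(J)=J-\tfrac32tJ^2+\big(\tfrac52+O(t^2)\big)J^3+O(J^4).
\]
For small $t>0$ there is thus a $J_0\approx t/5$ with $F_0''(J_0)=0$,
$F_0'''(J_0)\ne0$ and $F_0'(J_0)\ne0$. Rescaling $x$ and $P$ by a common factor
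makes the well as narrow as we like and does not change its frequencies. Hence
there is a smooth potential $W(\theta_1)$ of period $2\pi/q$ with a well that
has these three properties. We keep the notation $F_0$ and $J_0$ for it.

Replace $G$ by
\[
  G_\nu=G+\nu^2V,\qquad V=\frac{(1+\mu)^2}{M_{11}(\mu)}\,W(\theta_1),
\]
where $V$ is cut off in $y$ and $\mu$ away from $\{0\}\times\Pi$. As $\nu\to0$
this change of the family also tends to zero in $C^\infty$. The rotation
$R_{(p/q)e_1}$ commutes with the flow of $G_\nu$, so now
$f_\mu^q=\Phi_{qG_\nu}$. With $y=\nu Y$, the Hamiltonian becomes
\[
  G_\nu/\nu=\omega_*'\cdot Y'+\nu\left[\tfrac12M_{11}P^2+V
     +\tfrac12\langle SY',Y'\rangle+O(\nu)\right].
\]
Here we have completed the square: $P$ is $Y_1$ plus a linear function of $Y'$,
and $\det S=\det M/M_{11}\ne0$.

This Hamiltonian is integrable, since $Y'$ is conserved. Take as actions $Y'$
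and the action $J$ of the closed curves in the well. The bracket becomes a
function $E_\nu(J,Y',\mu)$, which as $\nu\to0$ tends in $C^\infty$ to
\[
  E_0=\frac{(1+\mu)^2}{M_{11}}\,F_0\!\left(\frac{|M_{11}|J}{1+\mu}\right)
      +\tfrac12\langle SY',Y'\rangle .
\]
Consider the $d$ equations
\begin{equation}\label{eqn:foldcurve}
  \det D^2_{(J,Y')}E=0,\qquad \partial_{Y'}E=0 .
\end{equation}
For $E=E_0$ they have the solution $J=(1+\mu)J_0/|M_{11}|$, $Y'=0$. It is a
fold, and the Jacobian of \Eq{eqn:foldcurve} with respect to $(J,Y')$ is
nonsingular there. Along it $\partial_JE_0=\pm(1+\mu)F_0'(J_0)$, which has
nonzero derivative in $\mu$. By the implicit function theorem there is $c>0$
such that, for every $E$ that is $C^4$ close to $E_0$, \Eq{eqn:foldcurve} has a
curve of solutions over $\Pi$ consisting of folds, along which
$\Omega(\mu)=\partial_JE$ satisfies $|\Omega'|\ge c$. Fix a small $\nu$ for
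which $E_\nu$ is in the interior of this set of functions.

\emph{The estimate.} Let $\sigma=(d+2)/\alpha$, and let $\gamma$ be small.
Translate $J$ by its value at the fold of $E_0$, so that the curve of folds
lies in a fixed box. For every family $\hat f$ in a neighborhood (depending on
$\gamma$) of the family just constructed, \Th{thm:kam} applies to
$\hat f_\mu^q$ on this box. It gives
$h_\infty=q(\omega_*'\cdot Y'+\nu E)$, with
$\|E-E_\nu\|_{C^4}\le\gamma/(q\nu)$. On the curve \Eq{eqn:foldcurve} the
rotation vector is
\[
  \big(q\nu\,\Omega(\mu),\ q\omega_*'\big).
\]
Whenever it belongs to $\DC(\gamma,\sigma)$, the map $\hat f_\mu$ has a cycle
of fold tori in $|z|<r$.

The Diophantine inequalities with $m_1=0$ hold for all $\mu$ when $\gamma$ is
small, because $\omega_*$ is Diophantine with exponent $d+1\le\sigma$. If
$m_1\ne0$, the inequality for $(m,l)$ fails on an interval of length at most
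$C\gamma|m|^{-\sigma}$, and this interval is nonempty for at most $C|m|$ values
of $l$. The constant $C$ is independent of $\gamma$ and $\hat f$. These
intervals cover $\mathcal{Z}(\hat f,\Pi,r)$, and
\[
  \sum\lambda_i^\alpha\le C'\gamma^\alpha\sum_{m\ne0}|m|^{1-\sigma\alpha}
  =C'\gamma^\alpha\sum_{m\ne0}|m|^{-d-1}<\alpha
\]
for small $\gamma$. The family that we constructed therefore belongs to
$\cU(\Pi,r,\alpha)$, and it is arbitrarily close to $f$.
\end{proof}

\subsection{The exceptional set}

The local statement is enough, because the islands for different intervals need
not be constructed at the same time.

\begin{teo}\label{thm:family}
Let $d\ge1$. For each family in a residual subset of $\cF$ there is a set
$\mathcal{Z}\subset[0,1]$ of Hausdorff dimension zero such that, for every
$\mu\notin\mathcal{Z}$, every neighborhood of the fixed point contains a cycle
of twistless tori of $f_\mu$. These tori are Diophantine and are folds.
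\end{teo}

\begin{proof}
The union of the open set $\cU(\Pi,r,\alpha)$ with the complement of its
closure is open and dense. Intersect these unions over all $\Pi$ with rational
endpoints and all $r,\alpha\in\{1,\frac12,\frac13,\dots\}$, and intersect the
result with the residual set of Lemma~\ref{lem:good}. Let $f$ belong to the
intersection.

If $\mu_0$ is good and $r$ is given, Lemma~\ref{lem:island} provides
$\Pi\ni\mu_0$ such that $f$ is in the closure of $\cU(\Pi,r,1/n)$ for all $n$.
By our choice of $f$, it is then in $\cU(\Pi,r,1/n)$ itself. For any $s>0$ and
$n>1/s$, the set $\mathcal{Z}(f,\Pi,r)$ thus has a cover with
$\sum\lambda_i^s\le\sum\lambda_i^{1/n}<1/n$. Hence it has Hausdorff dimension
zero. Let $\mathcal{Z}$ be the union of these countably many sets and of the
countably many parameters that are not good.
\end{proof}

For $d=1$ an exceptional set cannot be avoided. At a tripling with nonzero
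resonant coefficient there is a coordinate in which $\mathrm{Re}\,z^3$
increases strictly along orbits near the origin (\cite{SM71} and
\cite[Appendix]{DMS00}). A small neighborhood then contains no cycle of
invariant circles at all, and an open set of families passes through such a
tripling.

\section{Conclusion}

The twistless bifurcation of \cite{DMS00} guarantees twistless tori for
parameters next to a tripling. We have seen that in a generic smooth family the
parameters without them form a set of dimension zero. In four or more
dimensions the same bifurcation takes place inside the phase space of a single
map, at resonances of arbitrarily high order, and the tori that it creates
cannot be removed by a small perturbation.

These tori may be hard to observe. Those of \Th{thm:res} lie in a layer of
width $\rho^{|k'|}$ in the actions, and those of \Th{thm:family} lie in narrow
islands of high period. We also note a difference in scope. Theorem
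\ref{thm:res} has finitely many conditions on the normal form and applies to
any given family, analytic or not. The proof of \Th{thm:family} uses cutoff
functions, so it does not apply to analytic families. We do not know whether
the H\'enon map has twistless circles for almost every parameter at which its
fixed point is elliptic.

\section{Appendix:\\A normal form without twist}

Here we prove the KAM theorem used above. The method, analytic smoothing
combined with a quadratic iteration, is classical \cite{Zeh75,Pos82,Sal04}. We
give the proof because we need polynomial dependence on $\gamma$ and a flat
remainder, with no condition on the Hessian. Write $w=(y,\mu)\in\R^{d+p}$,
where $p=0$ or $1$ is the number of parameters.

\begin{teo}\label{thm:kam}
Let $\cK$ and $\cK^+$ be compact boxes in $\R^{d+p}$, with $\cK$ in the
interior of $\cK^+$, and let $\sigma>d$ and $M\ge1$. There are an integer
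$\ell$, depending only on $d$ and $\sigma$, and a number $\gamma_0>0$ such that
the following holds for $0<\gamma<\gamma_0$. Suppose that $h(w)$ is $C^\infty$,
that $f_\mu$ is a $C^\infty$ family of exact symplectic maps, and that on
$\T^d\times\cK^+$
\[
  \|h\|_{C^\ell}\le M,\qquad \|f-\Phi_h\|_{C^\ell}\le\gamma^\ell .
\]
Then there are a $C^\infty$ function $h_\infty$ with
$\|h_\infty-h\|_{C^4(\cK)}\le\gamma$, and a $C^\infty$ family of symplectic
coordinate changes within $\gamma$ of the identity, after which
$f-\Phi_{h_\infty}$ is flat in $(\theta,w)$ at every point with $w\in\cK$ and
$\nabla_yh_\infty(w)\in\DC(\gamma,\sigma)$.
\end{teo}

\begin{proof}
\emph{Suspension.} The exact map $\Phi_h^{-1}\circ f$ has a small generating
function. Cut it off in $w$, and multiply it by a function of $t$ that equals
$0$ near $t=0$ and $1$ near $t=2\pi$. This defines a Hamiltonian isotopy, which
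we compose with the flow of $h$. After also cutting off $h$, we find that near
$\T^d\times\cK$ the map $f$ is the time $2\pi$ map of $H=h(w)+P(\varphi,w)$.
Here $\varphi=(\theta,t)\in\T^{d+1}$, and both terms have compact support. At
most three derivatives are lost. Renaming $\ell$, we have
$\|h\|_{C^\ell}\le CM$ and $\|P\|_{C^\ell}\le C\gamma^\ell$. Let $y_0$ be
conjugate to $t$. All of our transformations are generated by functions of
$(\varphi,w)$, so they preserve $t$ and $\mu$.

\emph{Smoothing.} We use the following standard fact \cite{Zeh75,Sal04}. There
are linear operators $S_s$, $0<s\le1$, that take functions with bounded
derivatives to real entire functions and preserve periodicity. On real space
they satisfy $\|S_su-u\|_{C^j}\le C_L\|u\|_{C^L}s^{L-j}$ for $j\le L$. On the
strip of width $s$ they satisfy
\[
  |D^jS_su|\le C_j\|u\|_{C^j},\qquad
  |S_{s/2}u-S_su|\le C_L\|u\|_{C^L}\,s^L .
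\]
Put
\[
  s_n=2^{-n}\gamma,\qquad K_n=s_n^{-2},\qquad r_n=s_n^{2\sigma+4},\qquad
  H_n=S_{s_n}H .
\]
Below, $b$ denotes an exponent that depends only on $d$ and $\sigma$. We take
$\ell$ large in terms of $b$, and then $\gamma$ small.

\emph{Iteration.} We construct smooth real functions $h_n(w)$ and smooth
canonical maps $\Psi_n$, starting from $h_0=S_{s_0}h$ and
$\Psi_0=\mathrm{id}$. Let $G_{-1}=\R^{d+p}$, and let $G_n$ be the set of
$w\in G_{n-1}$ such that
\[
  |m\cdot\nabla_yh_n(w)+l|\ge\tfrac12\gamma|m|^{-\sigma}
  \qquad\mbox{for } 0<|m|\le K_n,\ l\in\Z .
\]
Define the complex domains
$D_n(c)=\{|\mathrm{Im}\,\varphi|<cs_n,\ \mathrm{dist}(w,G_n)<cr_n\}$. The
induction hypothesis is that $h_n$ and $\Psi_n$ extend holomorphically from the
real points to $D_n(1)$, and that on this domain $|D^2h_n|\le CM$,
$|D\Psi_n|\le2$ and
\[
  (y_0+H_n)\circ\Psi_n=y_0+h_n+P_n,\qquad
  \eps_n:=\sup|P_n|\le s_n^{\ell-1}.
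\]
For $n=0$ this holds with $P_0=S_{s_0}P$.

Let $\bar P_n$ be the mean of $P_n$ over $\varphi$, and let $\hat P_n$ be its
Fourier series truncated at order $K_n$. Within distance $r_n$ of $G_n$, the
divisors $m\cdot\nabla_yh_n+l$ with $|m|\le K_n$ change by at most
$CMK_nr_n\le\frac14\gamma K_n^{-\sigma}$. They therefore have modulus at least
$\frac14s_n^{2\sigma+1}$, and the equation
\[
  \{y_0+h_n,\chi_n\}=\bar P_n-\hat P_n
\]
has a solution with $\|\chi_n\|_{C^2}\le s_n^{-b}\eps_n$ on $D_n(7/8)$. Its
flow for times up to one maps $D_n(1/2)$ into $D_n(3/4)$.

Choose a smooth function $\beta_n(w)$ that equals one within $\frac34r_n$ of
$G_n$, vanishes beyond $\frac78r_n$, and satisfies
$\|\beta_n\|_{C^j}\le C_jr_n^{-j}$. Set $h_{n+1}=h_n+\beta_n\bar P_n$, and let
$\Psi_{n+1}$ be the time one map of $\beta_n\chi_n$ followed by $\Psi_n$. Both
extend holomorphically to $D_n(1/2)\supset D_{n+1}(1)$. The bounds on
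$D^2h_{n+1}$ and $D\Psi_{n+1}$ follow by summing the Cauchy estimates over all
steps so far. Since $\Psi_{n+1}$ is real and has derivative at most $2$, it
maps $D_{n+1}(1)$ into the strip of width $s_n$.

Write $\psi_u$ for the flow of $\chi_n$. Taylor's formula gives
\begin{eqnarray*}
  P_{n+1}&=&P_n-\hat P_n
   +\int_0^1\{(1-u)(\bar P_n-\hat P_n)+P_n,\chi_n\}\circ\psi_u\,du\\
   &&{}+(H_{n+1}-H_n)\circ\Psi_{n+1}.
\end{eqnarray*}
Consequently, for every $L$,
\begin{equation}\label{eqn:rec}
  \eps_{n+1}\le s_n^{-b}\big(e^{-1/(4s_n)}+\eps_n\big)\eps_n
     +C_L\|H\|_{C^L}\,s_n^L .
\end{equation}
With $L=\ell\ge b+2$ this gives $\eps_{n+1}\le Cs_n^\ell\le s_{n+1}^{\ell-1}$,
which completes the induction.

\emph{The limit.} The factor multiplying $\eps_n$ in \Eq{eqn:rec} tends to
zero. Hence $\eps_n=O(s_n^L)$ for every $L$. By the Cauchy estimates, the $C^j$
norms of $\beta_n\bar P_n$ and $\beta_n\chi_n$ are at most
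$C_js_n^{-b}r_n^{-j}\eps_n$, and these are summable for every $j$. So
$h_n\to h_\infty$ and $\Psi_n\to\Psi$ in $C^\infty$. For large $\ell$, the
bound $\eps_n\le s_n^{\ell-1}$ also yields
\[
  \|h_\infty-h\|_{C^4}\le\gamma,\qquad
  \|\Psi-\mathrm{id}\|_{C^1}\le\gamma,\qquad
  |\nabla h_\infty-\nabla h_n|\le r_n .
\]
Suppose that $\nabla_yh_\infty(w)\in\DC(\gamma,\sigma)$. Since
$K_nr_n\le\frac12\gamma K_n^{-\sigma}$, the last inequality shows that
$w\in G_n$ for all $n$. At such a point the derivatives of $P_n$ of order $j$
are at most $C_j\eps_nr_n^{-j}$, and so they tend to zero. It follows that
$(y_0+H)\circ\Psi-y_0-h_\infty$ is flat on $\T^{d+1}\times\{w\}$. This torus is
then invariant, and the flows of the transformed Hamiltonian and of $h_\infty$
agree along it to infinite order. The restriction of $\Psi$ to $t=0$ is the
required change of coordinates.
\end{proof}

\begin{thebibliography}{DMS00}

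\bibitem[Asa17]{Asa17}
M.~Asaoka.
Abundance of fast growth of the number of periodic points in 2-dimensional
area-preserving dynamics.
{\em Comm. Math. Phys.}, 356:1--17, 2017.

\bibitem[DI05]{DI05}
H.R. Dullin and A.V. Ivanov.
Another look at the saddle-centre bifurcation: vanishing twist.
{\em Physica D}, 211:47--56, 2005.

\bibitem[DL00]{DL00}
A.~Delshams and R.~de~la Llave.
KAM theory and a partial justification of Greene's criterion for nontwist maps.
{\em SIAM J. Math. Anal.}, 31:1235--1269, 2000.

\bibitem[DM03]{DM03}
H.R. Dullin and J.D. Meiss.
Twist singularities for symplectic maps.
{\em Chaos}, 13:1--16, 2003.

\bibitem[DMS00]{DMS00}
H.R. Dullin, J.D. Meiss, and D.~Sterling.
Generic twistless bifurcations.
{\em Nonlinearity}, 13:203--224, 2000.
Numbering as in arXiv:chao-dyn/9901025.

\bibitem[DV04]{DV04}
H.R. Dullin and S.~V\~u Ng\d{o}c.
Vanishing twist near focus-focus points.
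{\em Nonlinearity}, 17:1777--1785, 2004.

\bibitem[EFK15]{EFK15}
L.H. Eliasson, B.~Fayad, and R.~Krikorian.
Around the stability of KAM tori.
{\em Duke Math. J.}, 164:1733--1775, 2015.

\bibitem[GHL14]{GHL14}
A.~Gonz\'alez-Enr\'{\i}quez, A.~Haro, and R.~de~la Llave.
Singularity theory for non-twist KAM tori.
{\em Mem. Amer. Math. Soc.}, 227(1067), 2014.

\bibitem[GSV13]{GSV13}
V.~Gelfreich, C.~Sim\'o, and A.~Vieiro.
Dynamics of 4D symplectic maps near a double resonance.
{\em Physica D}, 243:92--110, 2013.

\bibitem[GT10]{GT10}
V.~Gelfreich and D.~Turaev.
Universal dynamics in a neighborhood of a generic elliptic periodic point.
{\em Regul. Chaotic Dyn.}, 15:159--164, 2010.

\bibitem[HH84]{HH84}
J.E. Howard and S.M. Hohs.
Stochasticity and reconnection in Hamiltonian systems.
{\em Phys. Rev. A}, 29:418, 1984.

\bibitem[KKP26]{KKP26}
V.~Kaloshin, I.~Koval, and Y.~Pan.
Isoenergetic degeneracy generically creates meandering invariant tori.
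arXiv:2606.09696, 2026.

\bibitem[MH92]{MH92}
K.R. Meyer and G.R. Hall.
{\em Introduction to Hamiltonian Dynamical Systems and the $N$-Body Problem}.
Springer, New York, 1992.

\bibitem[Moe90]{Moe90}
R.~Moeckel.
Generic bifurcations of the twist coefficient.
{\em Ergodic Theory Dynam. Systems}, 10:185--195, 1990.

\bibitem[P\"os82]{Pos82}
J.~P\"oschel.
Integrability of Hamiltonian systems on Cantor sets.
{\em Comm. Pure Appl. Math.}, 35:653--696, 1982.

\bibitem[Pya69]{Pya69}
A.S. Pyartli.
Diophantine approximations on submanifolds of Euclidean space.
{\em Funct. Anal. Appl.}, 3:303--306, 1969.

\bibitem[Sal04]{Sal04}
D.A. Salamon.
The Kolmogorov--Arnold--Moser theorem.
{\em Math. Phys. Electron. J.}, 10, paper 3, 2004.

\bibitem[SD10]{SD10}
S.~Schmidt and H.R. Dullin.
Dynamics near the $p:-q$ resonance.
{\em Physica D}, 239:1884--1891, 2010.

\bibitem[Sim98]{Sim98}
C.~Sim\'o.
Invariant curves of analytic perturbed nontwist area preserving maps.
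{\em Regul. Chaotic Dyn.}, 3:180--195, 1998.

\bibitem[SM71]{SM71}
C.L. Siegel and J.K. Moser.
{\em Lectures on Celestial Mechanics}.
Springer, New York, 1971.

\bibitem[Zeh75]{Zeh75}
E.~Zehnder.
Generalized implicit function theorems with applications to some small divisor
problems, I.
{\em Comm. Pure Appl. Math.}, 28:91--140, 1975.

\end{thebibliography}

\end{document}
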